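# Mycielski's problem for lattices, groups and rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mycielski asked in 1964 whether every equationally compact algebra is a retract of a compact topological algebra. We show that the answer is negative for distributive lattices, for groups and for commutative rings. Some equationally compact groups and rings do not even embed into compact ones. We determine the answer for every variety of lattices, every locally finite variety of groups, and every finitely generated congruence-distributive variety. We also complete results of Nelson and Wehrung: all members of a lattice variety are pure in their ideal lattices if and only if the variety is distributive.

## 1. Introduction

A *system over* an algebra $A$ is a set of equations with parameters from $A$. The algebra $A$ is *equationally compact* if a system over $A$, in any number of unknowns, is solvable in $A$ whenever all its finite subsystems are. A subalgebra $A\le B$ is *pure* if every finite system over $A$ that is solvable in $B$ is solvable in $A$. A *compact algebra* is an algebra with a compact Hausdorff topology for which the operations are continuous. Homomorphisms and retractions are never required to be continuous.

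Every retract of a compact algebra is equationally compact. Mycielski [12] asked whether the converse holds, that is, whether compactness for equations always comes from a topology. We say that a variety has the *Mycielski property* if each of its equationally compact members is a retract of a compact algebra.

### Previous results

The property holds for abelian groups (Balcerzyk and Łoś), for modules [19], for Boolean algebras [20] and for semilattices [2]. It holds in varieties generated by a quasi-primal algebra [18]. Haley obtained a positive answer for commutative noetherian rings (see [8]). Taylor refuted the general statement using graphs and unary algebras [15], and then gave a counterexample among semigroups [17]. Wenzel's appendix [23] surveys the subject. To the best of my knowledge, the problem has remained open for groups, for rings, for lattices and for distributive lattices.

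For distributive lattices, completeness together with both infinite distributive laws characterizes equational compactness in one unknown (Kelly [11]) and in two (Nauryzbaev [13]), but not in three (Wehrung [21]).

A related line of work concerns the purity of completions. Nelson [14] proved that every distributive lattice $L$ is pure in its ideal lattice $\operatorname{Id}L$; see also Gaskill [6]. She asked about modular lattices. Wehrung [22, Theorem 5.5] found a counterexample in the variety generated by $M_{3,3}$.

### New results

**Theorem A.** *Each of the following varieties contains an equationally compact algebra, of cardinality at most $2^{\aleph_0}$, that is not a retract of any compact algebra:*

1. *the variety of distributive lattices, and hence every nontrivial variety of lattices;*
2. *every variety of groups that contains a finite nonabelian group;*
3. *the variety of commutative rings with identity satisfying $2=0$.*

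In particular, a locally finite variety of groups has the Mycielski property if and only if it is abelian.

**Theorem B.** *There is an equationally compact group, of nilpotency class $2$ and exponent $4$, that does not embed into any compact group. There is an equationally compact commutative ring that does not embed into any compact ring.*

The lattice case of Theorem A is part of a general classification.

**Theorem C.** *Let $\mathcal V$ be a congruence-distributive variety generated by a finite algebra. The following are equivalent:*

1. *$\mathcal V$ has the Mycielski property.*
2. *Every member of $\mathcal V$ embeds purely into a product of finite members of $\mathcal V$.*
3. *$\mathcal V$ is congruence-permutable, and the congruence lattice of each subdirectly irreducible member is a chain.*

For example, a finitely generated variety of Heyting algebras has the Mycielski property exactly when it is generated by a chain.

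Our last theorem answers Nelson's question for all lattice varieties. A lattice $P$ is *sharply transferable* with respect to $\mathcal V$ if, for every $L\in\mathcal V$ and every embedding $\varphi\colon P\to\operatorname{Id}L$, there is an embedding $f\colon P\to L$ with $f(x)\in\varphi(y)\Leftrightarrow x\le y$.

**Theorem D.** *For a variety $\mathcal V$ of lattices, the following are equivalent:*

1. *Every $L\in\mathcal V$ is pure in $\operatorname{Id}L$.*
2. *Every finite member of $\mathcal V$ is sharply transferable with respect to $\mathcal V$.*
3. *Every member of $\mathcal V$ is distributive.*

### Method

Following Taylor, we seek an algebra in which every loopless relation defined by solvability of equations has bounded cliques, while one such relation has infinite chromatic number. The difficulty is to control *all* these relations in the presence of lattice, group or ring operations.

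We take a union of finite algebras $A_0\le A_1\le\cdots$ in which $A_n$ is pure for systems with up to $s_n$ unknowns, where $s_n$ is much larger than $|A_n|$. This bounds all cliques at once. The algebras $A_n$ are built on graphs of increasing odd girth, and the Borsuk–Ulam theorem then forces an infinite chromatic number. The construction needs only one finite configuration in the variety, which we call a *switch*.

Standard facts of universal algebra can be found in [3].

## 2. Cliques and colourings

A *pp-relation* on $A$ is a binary relation defined by a formula
$$\varphi(x,y)=\exists\mathbf z\,\Sigma(x,y,\mathbf z),$$
where $\Sigma$ is a finite system over $A$. We use the following terms.

- $\varphi$ is *loopless* if $\varphi(a,a)$ fails for all $a\in A$.
- An *$N$-clique* is a sequence $a_1,\dots,a_N$ with $\varphi(a_i,a_j)$ for all $i<j$.
- $\varphi$ is *finitely colourable* if some map from $A$ to a finite set takes different values at $a$ and $b$ whenever $\varphi(a,b)$ holds.

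The two lemmas of this section are essentially due to Taylor [15, 16]. We include proofs.

**Lemma 2.1.** *If $A$ is a pure subalgebra of a compact algebra $T$, then every loopless pp-relation on $A$ is finitely colourable.*

*Proof.* The same formula defines a relation on $T$, which is loopless by purity. It is closed, being a projection of a closed subset of a finite power of $T$. So each point has an open neighbourhood $U$ such that $U\times U$ misses the relation. Finitely many such sets cover $T$. Colour each point by the first one that contains it. ∎

**Lemma 2.2.** *Let $A$ belong to a variety $\mathcal V$. Suppose that each loopless pp-relation on $A$ has no $N$-clique for some finite $N$. Then $A$ is pure in an equationally compact algebra $K\in\mathcal V$. One can take $|K|\le2^\lambda$, where $\lambda$ is any infinite cardinal bounding $|A|$ and the size of the signature.*

*Proof.* An *extension* will mean a member of $\mathcal V$ containing $A$ as a pure subalgebra. A *morphism* is a homomorphism between extensions that fixes $A$ pointwise. We allow systems with no unknowns. Directed colimits of extensions are extensions, since a solution of a finite system in a directed colimit comes from some stage.

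Call an extension $P$ *closed* if every finite system over $P$ that becomes solvable after applying some morphism is already solvable in $P$. Morphisms out of closed extensions are injective. The union of a chain of closed extensions is closed.

Every extension $P$ has a morphism to a closed one. Indeed, well-order the finite systems over $P$ and treat them in turn. Whenever the current image of a system can be made solvable by a morphism, apply one such morphism. Take colimits at limit stages. Repeating this whole procedure $\omega$ times gives a closed extension.

We claim that a closed extension $P$ has at most $2^\lambda$ elements. Let $\Delta$ be the set of all equations over $A$, in unknowns $(x_p)_{p\in P}$, that hold under the assignment $x_p=p$. Let $p\ne q$. If $\Delta\cup\{x_p=x_q\}$ were finitely solvable in $A$, it would be solvable in an ultrapower of $A$. This would give a noninjective morphism out of $P$. So some finite subsystem is unsolvable in $A$, and we obtain a pp-formula $\varphi_{pq}$ over $A$ that is loopless on $A$ and holds at $(p,q)$ in $P$.

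There are at most $\lambda$ such formulas, up to renaming variables. If $|P|>2^\lambda$, well-order $P$ and colour each pair $p<q$ by $\varphi_{pq}$. The Erdős–Rado theorem [5] gives an infinite clique in $P$ for one of these formulas. By purity, that formula has $N$-cliques in $A$ for all $N$. This contradiction proves the claim.

Consequently there is a closed extension $K$ such that every morphism from $K$ to a closed extension is onto. Otherwise we could build a strictly increasing chain of closed extensions of length $(2^\lambda)^+$, and its union would contradict the claim.

A finitely solvable system over $K$ has a solution in an ultrapower $K^*$. Map $K^*$ to a closed extension $K'$. The composite $K\to K^*\to K'$ is an isomorphism, so $K$ is a retract of $K^*$. Hence the system is solvable in $K$. ∎

## 3. The main construction

**Definition 3.1.** A *switch* in a variety $\mathcal V$ consists of finite algebras $B,C\in\mathcal V$, homomorphisms $\sigma,\tau\colon C\to B$, and a finite system $\Sigma(x,y,\mathbf z)$, where $\mathbf z=(z_1,\dots,z_k)$. The parameters of $\Sigma$ must lie in
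$$D=\{c\in C:\sigma c=\tau c\},$$
and the following conditions must hold.

**(S1)** If $\Sigma(c,c,\mathbf z)$ holds in $C$, then $\sigma\mathbf z\ne\tau\mathbf z$.

**(S2)** There are $c_0,c_1\in D$ with $\sigma c_0=\sigma c_1$, and $\mathbf b_0,\mathbf b_1\in B^k$, with the following property. Whenever $i,j,m,n\in\{0,1\}$ satisfy $i\ne j$ or $m\ne n$, some $\mathbf z\in C^k$ satisfies
$$\Sigma(c_i,c_j,\mathbf z),\qquad \sigma\mathbf z=\mathbf b_m,\qquad\tau\mathbf z=\mathbf b_n.$$

Think of $\sigma\mathbf z$ and $\tau\mathbf z$ as the colours of the two ends of an edge. If $x=y$, the colours must differ. If $\{x,y\}=\{c_0,c_1\}$, this constraint is switched off.

**Theorem 3.2.** *Suppose that $\mathcal V$ has a switch. Then there are algebras $D\le A\le K$ in $\mathcal V$ such that:*

1. *$A$ is countable and pure in $K$, and $K$ is equationally compact;*
2. *the relation $\varphi_0(x,y)=\exists\mathbf z\,\Sigma(x,y,\mathbf z)$ on $A$ is loopless and is not finitely colourable.*

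*The algebra $K$ is not a retract of a compact algebra. If the signature is countable, one can take $|K|\le2^{\aleph_0}$.*

Our graphs are finite and undirected, and have no loops or isolated vertices. We write $V(\Gamma)$ for the vertex set of $\Gamma$. We write $E(\Gamma)$ for its set of *arcs*, the ordered pairs of adjacent vertices.

Let $A(\Gamma)$ consist of those $f\colon E(\Gamma)\to C$ for which there is a map $\bar f\colon V(\Gamma)\to B$ with
$$\sigma f(u,v)=\bar f(u),\qquad \tau f(u,v)=\bar f(v)\qquad\text{for all }(u,v)\in E(\Gamma).$$
This is a subalgebra of $C^{E(\Gamma)}$. It contains the constant functions with values in $D$, which we identify with the elements of $D$. It also contains *every* function with values in $\{c_0,c_1\}$.

In the product $\Gamma\times\Delta$, the vertices $(u,t)$ and $(v,t')$ are adjacent when $(u,v)\in E(\Gamma)$ and $(t,t')\in E(\Delta)$. The projection onto $\Gamma$ induces an embedding $A(\Gamma)\to A(\Gamma\times\Delta)$, which we regard as an inclusion.

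The next lemma uses the exponential graph argument familiar from the theory of graph homomorphisms [9].

**Lemma 3.3.** *Suppose that the chromatic number of $\Delta$ exceeds $|B|^{s|V(\Gamma)|}$. If a system over $A(\Gamma)$ in at most $s$ unknowns is solvable in $A(\Gamma\times\Delta)$, then it is solvable in $A(\Gamma)$.*

*Proof.* Let $f_1,\dots,f_s$ be a solution. Colour $t\in V(\Delta)$ by the array
$$\bigl(\bar f_l(u,t):1\le l\le s,\ u\in V(\Gamma)\bigr).$$
Some adjacent vertices $t,t'$ receive the same colour. Define a homomorphism
$$\rho\colon C^{E(\Gamma\times\Delta)}\to C^{E(\Gamma)},\qquad(\rho f)(u,v)=f\bigl((u,t),(v,t')\bigr).$$
It fixes $A(\Gamma)$ pointwise, so the elements $\rho f_l$ solve the system. Moreover,
$$\sigma(\rho f_l)(u,v)=\bar f_l(u,t),\qquad\tau(\rho f_l)(u,v)=\bar f_l(v,t')=\bar f_l(v,t).$$
Hence each $\rho f_l$ belongs to $A(\Gamma)$. ∎

The following lemma adapts the proofs of Kneser's conjecture by Bárány [1] and Greene [7]. We use the Lyusternik–Shnirelman form of the Borsuk–Ulam theorem: if at most $d+1$ closed sets cover the sphere $S^d$, then one of them contains two antipodal points.

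**Lemma 3.4.** *Let $E$ be a finite set, and colour $\{0,1\}^E$ with $d\ge1$ colours. Then there are $\xi,\eta\in\{0,1\}^E$ of the same colour that agree in at most $d$ places.*

*Proof.* Choose distinct points $p_e$, for $e\in E$, on the curve $t\mapsto(1,t,\dots,t^d)$. A hyperplane through the origin of $\mathbb R^{d+1}$ contains at most $d$ of them. The closed sets
$$F_\xi=\{v\in S^d:(-1)^{\xi(e)}\langle v,p_e\rangle\ge0\text{ for all }e\in E\}$$
cover $S^d$. Taking their unions by colour gives a cover by $d$ closed sets. Hence there are $\xi,\eta$ of the same colour and a point $v\in F_\xi$ with $-v\in F_\eta$. If $\xi(e)=\eta(e)$, then $\langle v,p_e\rangle=0$. This happens for at most $d$ elements $e$. ∎

*Proof of Theorem 3.2.* Let $\Gamma_0$ be the complete graph on $|B|^k+1$ vertices. Given $\Gamma_n$, put
$$A_n=A(\Gamma_n),\qquad s_n=(n+k+1)(|A_n|+1)^2.$$
By Erdős's theorem [4], there is a graph $\Delta_n$ with no cycle of length at most $n$ and with chromatic number greater than $|B|^{s_n|V(\Gamma_n)|}$. Put $\Gamma_{n+1}=\Gamma_n\times\Delta_n$. Finally, let $A=\bigcup_nA_n$.

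The sequence $(s_n)$ is increasing, so repeated use of Lemma 3.3 gives:

> $(*)$ A system over $A_n$ in at most $s_n$ unknowns that is solvable in $A$ is solvable in $A_n$.

*Every loopless pp-relation $\varphi$ on $A$ has bounded cliques.* Choose $n$ so that the parameters of $\varphi$ lie in $A_n$ and $\varphi$ has at most $n$ quantified variables. Put $N=|A_n|+1$. The existence of an $N$-clique is expressed by a system over $A_n$ in at most $N+n\binom N2\le s_n$ unknowns. If $A$ had an $N$-clique, then by $(*)$ so would $A_n$. Two of its terms would be equal, giving a loop.

Lemma 2.2 now supplies $K$, with the stated bound on its size.

*The relation $\varphi_0$ is loopless.* Otherwise, since $k+1\le s_0$, property $(*)$ gives $x\in A_0$ and $\mathbf z\in A_0^k$ satisfying $\Sigma(x,x,\mathbf z)$. Applying (S1) at each arc shows that $\bar{\mathbf z}\colon V(\Gamma_0)\to B^k$ is injective. This contradicts the choice of $\Gamma_0$.

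*The relation $\varphi_0$ is not finitely colourable.* Colour $A$ with $d$ colours, and put $\Gamma=\Gamma_{d+1}=\Gamma_d\times\Delta_d$. For $\xi\in\{0,1\}^{E(\Gamma)}$, define $x_\xi\in A(\Gamma)$ by $x_\xi(e)=c_{\xi(e)}$. By Lemma 3.4 there are $\xi,\eta$ such that $x_\xi$ and $x_\eta$ have the same colour and the set
$$F=\{e\in E(\Gamma):\xi(e)=\eta(e)\}$$
has at most $d$ elements.

The projection of $F$ to $\Delta_d$ has at most $d$ edges, so it is a forest. Pulling back a $2$-colouring of this forest gives a map $\kappa\colon V(\Gamma)\to\{0,1\}$ with $\kappa(u)\ne\kappa(v)$ for all $(u,v)\in F$.

Thus every arc $e=(u,v)$ satisfies $\xi(e)\ne\eta(e)$ or $\kappa(u)\ne\kappa(v)$. By (S2), choose $\mathbf z(e)\in C^k$ with
$$\Sigma\bigl(x_\xi(e),x_\eta(e),\mathbf z(e)\bigr),\qquad\sigma\mathbf z(e)=\mathbf b_{\kappa(u)},\qquad\tau\mathbf z(e)=\mathbf b_{\kappa(v)}.$$
The last two equalities show that $\mathbf z\in A(\Gamma)^k$. Hence $\varphi_0(x_\xi,x_\eta)$ holds, although these two elements have the same colour.

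If $K$ were a retract of a compact algebra, then $K$, and therefore $A$, would be pure in that algebra. This contradicts Lemma 2.1. ∎

## 4. Groups and rings

### 4.1. Proof of Theorem A(2)

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

The variety contains a finite nonabelian group $H$ whose proper subgroups are all abelian. Such a group is solvable, by the theorem of Miller and Moreno. So there is a surjective homomorphism $\chi\colon H\to\mathbb Z_q$ for some prime $q$. Its kernel $N$ is abelian.

Choose $a$ with $\chi(a)=1$. Since $H=N\langle a\rangle$ is nonabelian, some $t\in N$ has $d=[t,a]\ne1$. The centralizer of $t$ is $N$, because $N$ is a maximal subgroup. The elements $r_1=t$ and $r_{-1}=(t^{-1})^a$ lie in $N$ and satisfy
$$[r_\varepsilon,a^\varepsilon]=d\qquad(\varepsilon=\pm1).$$

Put $B=\mathbb Z_q$ and
$$C=\{(g,h,u,v)\in H^2\times\mathbb Z_q^2:\chi(g)-\chi(h)=u-v\}.$$
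Let $\sigma$ and $\tau$ be the projections to $u$ and $v$. The elements
$$t_1=(t,1,0,0),\quad t_2=(1,t,0,0),\quad\delta=(d,1,0,0),\quad c_0=1,\quad c_1=(a,a,0,0)$$
lie in $D$. Let $\mathbf z=(z,w,w')$, and let $\Sigma$ be the system
$$[t_2,z]=1,\qquad[t_1,w]=1,\qquad[w,z]\,[w',x^{-1}y]=\delta.$$

To check (S1), take a solution with $x=y$ and write $z=(g,h,u,v)$. The first equation gives $h\in N$. The second says that the first coordinate of $w$ lies in $N$. By the third, that coordinate does not commute with $g$, so $g\notin N$. Hence $u-v=\chi(g)\ne0$.

To check (S2), put $\mathbf b_m=(m,0,0)$ and $z=(a^{m-n},1,m,n)$. If $m\ne n$, take $w=(r_{m-n},1,0,0)$ and $w'=1$. If $m=n$, then $i\ne j$; take $w=1$ and $w'=(r_{j-i},1,0,0)$.

This is a switch in the variety generated by $H$, and Theorem 3.2 applies. ∎

### 4.2. Proof of Theorem A(3)

Let $C$ be the commutative $\mathbb F_2$-algebra with basis $1,\alpha,\beta,\gamma,\delta$, in which
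$$\alpha^2=\beta^2=\gamma^2=\delta$$
and all other products of two of $\alpha,\beta,\gamma,\delta$ vanish. Let $B=\mathbb F_2[\varepsilon]/(\varepsilon^2)$. The homomorphism $\sigma$ sends $\alpha$ to $\varepsilon$ and kills $\beta,\gamma,\delta$. The homomorphism $\tau$ sends $\beta$ to $\varepsilon$ and kills $\alpha,\gamma,\delta$.

The elements $c=\alpha+\beta$, $\delta$, $c_0=0$ and $c_1=\gamma$ lie in $D$. Let $\mathbf z=(z,w)$, and let $\Sigma$ be the single equation
$$cz+(x-y)w=\delta.\tag{1}$$

If $z$ has coefficients $\ell,u,v$ at $1,\alpha,\beta$, then $cz=\ell c+(u+v)\delta$. Thus $cz=\delta$ forces $u\ne v$, which gives (S1). For (S2), take
$$\mathbf b_m=(m\varepsilon,0),\qquad z=m\alpha+n\beta,\qquad w=(1+m+n)\gamma.$$
Theorem 3.2 applies. ∎

### 4.3. Proof of Theorem B

*Rings.* Let $A\le K$ be obtained from the switch (1), and put $\bar K=K/cK$.

The ring $\bar K$ is equationally compact. Indeed, lift the parameters of a system $(p_i=0)_{i\in I}$ over $\bar K$ to $K$, and replace it by $(p_i=cu_i)_{i\in I}$ with new unknowns $u_i$. If the first system is finitely solvable in $\bar K$, the second is finitely solvable in $K$. It therefore has a solution, which projects to a solution of the first.

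By purity, $\varphi_0$ is loopless on $K$. So $\delta\notin cK$, and the image $\bar\delta$ of $\delta$ in $\bar K$ is nonzero.

Suppose that $\bar K$ is a subring of a compact ring $T$. The relation
$$\psi(x,y)=\exists w\ \bigl((x-y)w=\bar\delta\bigr)$$
is loopless on $T$, so it is finitely colourable by Lemma 2.1. The map $A\to\bar K\le T$ sends pairs satisfying $\varphi_0$ to pairs satisfying $\psi$. Hence $\varphi_0$ is finitely colourable on $A$, a contradiction.

*Groups.* In §4.1, take $H$ to be the dihedral group of order $8$, generated by involutions $a$ and $t$. Take $N=\langle t,d\rangle$, where $d=[t,a]$. Then $d$ is central of order $2$, and $[t,g]=d^{\chi(g)}$ for all $g\in H$.

Replace $C$ by its quotient by the central subgroup $\langle(d,d,0,0)\rangle$. The maps $\sigma,\tau$ descend to the quotient. There the element $c=t_1t_2$ satisfies
$$[c,z]=\delta^{\,\sigma z+\tau z},\qquad\text{and}\qquad[t_1,c_1]=\delta\ne1.$$
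Consequently the single equation
$$[c,z]\,[w,x^{-1}y]=\delta$$
defines a switch. Condition (S1) is immediate. For (S2), take $\mathbf b_m=(m,0)$ and $z$ as in §4.1, with $w=1$ if $m\ne n$ and $w=t_1$ otherwise.

Theorem 3.2 gives $A\le K$ in the variety generated by $H$. Since $K$ has nilpotency class at most $2$, the set $Z=\{[c,z]:z\in K\}$ is a central subgroup. Membership in $Z$ is expressed by one equation with a new unknown, so $K/Z$ is equationally compact as above. Looplessness gives $\delta\notin Z$.

If $K/Z$ embedded into a compact group, the relation $\exists w\ ([w,x^{-1}y]=\delta Z)$ on that group would be loopless, and hence finitely colourable. This would again give a finite colouring of $\varphi_0$ on $A$.

Finally, since $\varphi_0$ is nonempty, $\delta Z$ is a nontrivial commutator in $K/Z$. So $K/Z$ has class exactly $2$ and exponent exactly $4$. ∎

## 5. Congruence-distributive varieties

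Throughout this section, $\mathcal V$ is a congruence-distributive variety generated by a finite algebra. It is locally finite. By Jónsson's lemma, there is a finite bound $\mu$ on the sizes of its subdirectly irreducible members.

### 5.1. Prescribing conditions coordinatewise

Let $D\le\prod_{i\in I}S_i$ be a subdirect product of finitely many subdirectly irreducible members of $\mathcal V$. Call it *irredundant* if the projection kernels $\theta_i$ are pairwise incomparable.

Each $\theta_i$ is meet-irreducible, hence meet-prime in the distributive lattice $\operatorname{Con}D$. So irredundancy is equivalent to $\bigcap_{j\ne i}\theta_j\not\subseteq\theta_i$ for all $i$. In other words, *for each $i$, some two elements of $D$ differ in coordinate $i$ and nowhere else.*

**Lemma 5.1.** *Let $D\le\prod_iS_i$ be irredundant, and let $\rho_i\subseteq S_i^\ell$ be arbitrary relations. There is a finite system over $D$ in $\ell$ unknowns whose projection to $S_i$ has solution set $\rho_i$, for every $i$.*

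*Proof.* An $\ell$-ary term with parameters from $D$ can be evaluated at every pair $(i,\mathbf t)$ with $\mathbf t\in S_i^\ell$. The resulting arrays form a subdirect product $F\le\prod_{(i,\mathbf t)}S_i$.

We check that $F$ is irredundant. Let $(i,\mathbf t)\ne(j,\mathbf t')$. If $i\ne j$, some two constants from $D$ agree at $(i,\mathbf t)$ and differ at $(j,\mathbf t')$. If $i=j$, choose $l$ with $t_l\ne t'_l$, and choose $d\in D$ with $d_i=t_l$. Then the $l$-th variable and the constant $d$ agree at $(i,\mathbf t)$ and differ at $(i,\mathbf t')$.

Thus for each pair $(i,\mathbf t)$ there is an equation over $D$ that fails at that pair only. Take these equations for all pairs with $\mathbf t\notin\rho_i$. ∎

### 5.2. Two sources of switches

**Proposition 5.2.** *If a subdirectly irreducible $S\in\mathcal V$ has incomparable congruences $\alpha,\beta$, then $\mathcal V$ has a switch.*

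*Proof.* Put
$$C=\{(s,t)\in S^2:s\mathrel\beta t\},\qquad B=S/\alpha,\qquad\sigma(s,t)=s/\alpha,\qquad\tau(s,t)=t/\alpha.$$
Then $D=\alpha\cap\beta$. Since $S$ is subdirectly irreducible, $D$ contains a pair $(b,a)$ with $b\ne a$. It also contains the diagonal, so $D\le S^2$ is irredundant. Put $c_0=(a,a)$ and $c_1=(b,a)$.

Choose $(p_0,p_1)\in\beta\setminus\alpha$ and $(q_0,q_1)\in\alpha\setminus\beta$. By Lemma 5.1, there is a finite system $\Sigma(x,y,z_1,z_2)$ over $D$ that imposes exactly the following conditions.

- In the first coordinate, $\mathbf z=(p_m,q_n)$ for some $m,n\in\{0,1\}$, with $m\ne n$ if $x$ and $y$ agree in that coordinate.
- In the second coordinate, $\mathbf z=(p_{n'},q_{n'})$ for some $n'\in\{0,1\}$.

A tuple with these coordinates lies in $C^2$ if and only if $n=n'$. In that case $\sigma\mathbf z=\mathbf b_m$ and $\tau\mathbf z=\mathbf b_n$, where $\mathbf b_m=(p_m/\alpha,q_0/\alpha)$. Since $\mathbf b_0\ne\mathbf b_1$, both (S1) and (S2) follow. ∎

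**Lemma 5.3.** *Suppose that $\mathcal V$ is not congruence-permutable. Then there is an irredundant subdirect product $R\le S\times T\times U$, where $S,T$ are subdirectly irreducible and $U$ is the product of the remaining factors (possibly none), with the following property. There are distinct $s_0,s_1\in S$, distinct $t_0,t_1\in T$, and elements $o\in S$ and $r,r_0,r_1\in U$ such that*
$$(s_0,t_1,r),\ (s_1,t_0,r)\in R,\qquad(s_0,t_0,r)\notin R,\tag{2}$$
$$(o,t_0,r_0),\ (o,t_1,r_1)\in R.\tag{3}$$

*Proof.* By Mal'cev's theorem, the free algebra $F$ of $\mathcal V$ on three generators has nonpermuting congruences. This algebra is finite. Choose congruences $\alpha,\beta$ and a pair $(a,b)\in\alpha\vee\beta$ such that the classes $a/\alpha$ and $b/\beta$ are disjoint.

For each meet-irreducible congruence $\theta$ containing $\alpha$, put $K_\theta=a/\theta$. For each one containing $\beta$, put $K_\theta=b/\theta$. These definitions agree when both apply. The intersection of all the classes $K_\theta$ is empty.

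Choose a minimal subfamily $K_1,\dots,K_n$ with empty intersection, belonging to congruences $\theta_1,\dots,\theta_n$. Then $n\ge2$. If $\theta_i\subseteq\theta_j$, then $K_i\subseteq K_j$. So by minimality the $\theta_i$ are pairwise incomparable. Let $R$ be the image of $F$ in $\prod_iF/\theta_i$, and put $S=F/\theta_1$ and $T=F/\theta_2$.

Suppose that $n\ge3$. Choose $e_i\in\bigcap_{j\ne i}K_j$, so that $e_i\notin K_i$. Put
$$s_0=o=K_1,\quad t_0=K_2,\quad r=(K_3,\dots,K_n),\quad s_1=e_1/\theta_1,\quad t_1=e_2/\theta_2.$$
The images of $e_1,e_2$ and the emptiness of $\bigcap_iK_i$ give (2). The images of $e_3,e_2$ give (3).

Suppose that $n=2$. One of $\theta_1,\theta_2$ contains $\alpha$ and the other contains $\beta$, so $(a,b)\in\theta_1\vee\theta_2$. View $R$ as a bipartite graph between $S$ and $T$. The vertices $K_1,K_2$ are connected but not adjacent. Let $s_0,t_1,s_1,t_0$ be the first four vertices of a shortest path from $K_1$ to $K_2$. Then (2) holds, and (3) holds with $o=s_1$. ∎

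For distributive lattices one can simply take $S=T=\{0,1\}$ and $R=\{(s,t):t\le s\}$. The algebra $C$ in the next proof is then the lattice of up-sets of a five-element fence.

**Proposition 5.4.** *If $\mathcal V$ is not congruence-permutable, then $\mathcal V$ has a switch.*

*Proof.* Use the notation of Lemma 5.3. Let $C$ consist of all tuples
$$(u,w,v,e,f,q_1,q_2,q_3,q_4)\in S^3\times T^2\times U^4$$
such that the four triples
$$(u,e,q_1),\quad(w,e,q_2),\quad(w,f,q_3),\quad(v,f,q_4)\tag{4}$$
belong to $R$. Put $B=S$, and let $\sigma,\tau$ be the projections to $u,v$.

The subalgebra $D$ is given by $u=v$. Regard it as a subalgebra of a product of subdirectly irreducible algebras, by treating $u=v$ as one coordinate and splitting each copy of $U$ into its factors. It is subdirect, since all four triples can be set equal to any given element of $R$.

It is also irredundant. Given a coordinate of $D$, take two elements of $R$ that differ only in the corresponding factor. Set all four triples equal to the first element. Changing just the given coordinate to its value in the second element keeps all four triples in $R$.

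In particular, we can choose $c_0,c_1\in D$ that differ exactly at $e$. Then $\sigma c_0=\sigma c_1$.

For $m\in\{0,1\}$, put
$$\mathbf s_m=(s_m,s_{1-m}),\qquad\mathbf t_m=(t_{1-m},t_m),\qquad\mathbf r=(r,r).$$
By (2),
$$(\mathbf s_m,\mathbf t_n,\mathbf r)\text{ lies componentwise in }R\iff m=n.\tag{5}$$

Let $\mathbf z=(\mathbf g,\mathbf h)$, where $\mathbf g$ and $\mathbf h$ are pairs of unknowns. Write $\mathbf g(u)$ for the pair of $u$-coordinates of $\mathbf g$, and so on. By Lemma 5.1, there is a finite system $\Sigma(x,y,\mathbf z)$ over $D$ that imposes exactly the following conditions in $C$.

- $\mathbf g(u),\mathbf g(v),\mathbf h(w)\in\{\mathbf s_0,\mathbf s_1\}$.
- $\mathbf g(e),\mathbf g(f),\mathbf h(e),\mathbf h(f)\in\{\mathbf t_0,\mathbf t_1\}$.
- $\mathbf g(q_1)=\mathbf g(q_4)=\mathbf h(q_2)=\mathbf h(q_3)=\mathbf r$.
- $\mathbf g(f)=\mathbf h(f)$.
- If $x(e)=y(e)$, then $\mathbf g(e)\ne\mathbf h(e)$.

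The condition at $v$ is automatically the same as the one at $u$, because the parameters lie in $D$.

Consider a solution with $\mathbf g(u)=\mathbf s_m$ and $\mathbf g(v)=\mathbf s_n$. Applying (5) to the four triples in (4) gives
$$\mathbf g(e)=\mathbf t_m,\qquad\mathbf g(f)=\mathbf h(f)=\mathbf t_n,\qquad\mathbf h(w)=\mathbf s_n,\qquad\mathbf h(e)=\mathbf t_n.\tag{6}$$
If $x=y$, the last condition forces $m\ne n$. This proves (S1).

Conversely, given $m,n$, put $\mathbf g(u)=\mathbf s_m$ and $\mathbf g(v)=\mathbf s_n$. Assign the values in (6) and the four prescribed values $\mathbf r$. Put
$$\mathbf g(w)=\mathbf h(u)=\mathbf h(v)=(o,o).$$
By (3), the remaining values $\mathbf g(q_2),\mathbf g(q_3),\mathbf h(q_1),\mathbf h(q_4)$ can be chosen so that $\mathbf z\in C^4$. If $i\ne j$ or $m\ne n$, then $\Sigma(c_i,c_j,\mathbf z)$ holds. This proves (S2), with $\mathbf b_m=(\mathbf s_m,o,o)$. ∎

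*Proof of Theorem A(1).* Distributive lattices form a finitely generated congruence-distributive variety. It is not congruence-permutable, as the three-element chain shows. Apply Proposition 5.4 and Theorem 3.2. ∎

### 5.3. Proof of Theorem C

The implication (1)⇒(3) follows from Propositions 5.2 and 5.4 and Theorem 3.2.

For (2)⇒(1), note that a product of finite algebras is compact. An equationally compact algebra is a retract of each of its pure extensions, since the operation tables of the extension form a finitely solvable system over it.

Assume (3). Let $\Sigma$ be a finite system in $k$ unknowns over $A\in\mathcal V$ that is unsolvable in $A$. We find a homomorphism from $A$ to a finite member of $\mathcal V$ in which $\Sigma$ remains unsolvable. The product of these homomorphisms, over all such $\Sigma$, is a pure embedding, so this will prove (2).

*First let $A$ be finite.* Let $P$ be the set of meet-irreducible congruences of $A$; this excludes the full congruence. For $\theta\in P$, the congruences above $\theta$ form a chain with at most $\mu$ members. Thus $P$ is a forest with at most $\mu$ levels. Its roots are its maximal elements, and the children of a node are its lower covers in $P$. The join of two members of $P$ either lies in $P$ or is the full congruence.

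The congruences of $A$ permute and form a distributive lattice, so the Chinese remainder theorem holds [10]: a finite system $x\equiv a_i\pmod{\theta_i}$ is solvable whenever $(a_i,a_j)\in\theta_i\vee\theta_j$ for all $i,j$. Hence every family in $\prod_{\theta\in P}A/\theta$ that is compatible with the natural maps from children to parents comes from an element of $A$.

Starting from the leaves, call $\mathbf t\in(A/\theta)^k$ *good* if it solves $\Sigma$ in $A/\theta$ and lifts to a good tuple at every child of $\theta$. If every root had a good tuple, we would obtain a compatible family of solutions. Since $\bigcap P$ is the equality relation, this would give a solution in $A$. So some root $\theta_0$ has no good tuple.

At each node, for each solution that is not good, mark one child at which it has no good lift. Let $Q$ be the subtree reached from $\theta_0$ through marked children. It has at most $\mu$ levels, and each node has at most $\mu^k$ children. Therefore $A/\bigcap Q$ has size at most a number $N$ depending only on $\mu$ and $k$.

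The system $\Sigma$ is unsolvable in $A/\bigcap Q$. A solution would project to a solution at $\theta_0$ that is not good. Its projection to the corresponding marked child would again be a solution that is not good. Continuing in this way would give an infinite path in $Q$.

*Now let $A$ be arbitrary.* It is the directed union of its finite subalgebras $F$ containing the parameters of $\Sigma$. Each such $F$ has a quotient $F'$ of size at most $N$ in which $\Sigma$ is unsolvable. Take an ultraproduct of the algebras $F'$ with respect to an ultrafilter containing all the sets $\{F:F\supseteq F_0\}$. It has at most $N$ elements and receives a natural homomorphism from $A$. By Łoś's theorem, $\Sigma$ is unsolvable in it. ∎

## 6. Ideal lattices: proof of Theorem D

The implications (3)⇒(1) and (3)⇒(2) are the theorems of Gaskill and Nelson [6, 14]; see also [22, Theorem 1.2 and §5].

Suppose that $\mathcal V$ is not distributive. Then it contains a lattice $M$ that is either $M_3$ or $N_5$. Write $M=\{0,c,d,e,1\}$, where $c<e$ if $M=N_5$. In both cases:

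- $e\not\le c$, $d\not\le e$, and $c\vee d=1$;
- $t\wedge e=t\wedge c=0$ holds exactly for $t\in\{0,d\}$;
- $M\setminus\{d\}$ is a sublattice.

Let $L$ consist of the sequences $x\in M^\omega$ that take the value $d$ only finitely often and satisfy
$$x(i)\not\le e\ \Longrightarrow\ x(i+1)\ge e\qquad(i<\omega).\tag{7}$$
Both conditions are preserved by joins and meets, so $L\in\mathcal V$.

Put $s=(e,0,0,\dots)$. For $\varepsilon\in\mathbb Z_2$, define
$$\bigl(e_\varepsilon(i),c_\varepsilon(i)\bigr)=\begin{cases}(e,c)&\text{if }i\equiv\varepsilon\pmod2,\\(0,e)&\text{otherwise.}\end{cases}$$
These sequences and the zero sequence belong to $L$. Consider the following system in $x_0,x_1$, where $\varepsilon$ ranges over $\mathbb Z_2$:
$$s\le x_1,\qquad x_\varepsilon\wedge e_\varepsilon=0,\qquad x_\varepsilon\wedge c_\varepsilon\le e_{\varepsilon+1},\qquad x_{\varepsilon+1}\wedge e_\varepsilon\le x_\varepsilon\vee c_\varepsilon.\tag{8}$$

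*The system has no solution in $L$.* Suppose that a solution satisfies $x_{\varepsilon+1}(i)\ge e$ for some $i\equiv\varepsilon$. The two middle conditions give $x_\varepsilon(i)\in\{0,d\}$. The last gives $e\le x_\varepsilon(i)\vee c$. Hence $x_\varepsilon(i)=d$, and (7) gives $x_\varepsilon(i+1)\ge e$.

Since $x_1(0)\ge e$, induction shows that $x_0(i)=d$ for every even $i$. This is impossible in $L$.

*The system has a solution in $\operatorname{Id}L$.* For $n<\omega$, put
$$x_\varepsilon^n(i)=\begin{cases}d&\text{if }i\equiv\varepsilon\text{ and }i<n,\\e&\text{if }i\not\equiv\varepsilon\text{ and }i\le n,\\0&\text{otherwise.}\end{cases}$$
These sequences belong to $L$ and increase with $n$. For each $n$ they satisfy the first three conditions of (8), and
$$x_{\varepsilon+1}^n\wedge e_\varepsilon\le x_\varepsilon^{n+1}\vee c_\varepsilon.$$
So the ideals $I_\varepsilon$ generated by $\{x_\varepsilon^n:n<\omega\}$ solve (8). Thus $L$ is not pure in $\operatorname{Id}L$, and (1) fails.

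Finally, let $P\le\operatorname{Id}L$ be generated by $I_0$, $I_1$ and the principal ideals of the parameters of (8). Lattice identities pass to ideal lattices, so $P$ belongs to the locally finite variety generated by $M$. Hence $P$ is a finite member of $\mathcal V$.

Suppose that $P$ is sharply transferable with respect to $\mathcal V$. By [22, Corollary 3.10], it is then ideal-projective with respect to $\mathcal V$. Applied to the inclusion $P\le\operatorname{Id}L$, this says that for every choice of elements $f_0(I)\in I$, for $I\in P$, there is a homomorphism $f\colon P\to L$ with $f_0(I)\le f(I)\in I$.

Choose $f_0(I)$ to be the generator of $I$ whenever $I$ is principal. Then $f$ sends the principal ideal of each parameter to that parameter. So $f(I_0),f(I_1)$ solve (8) in $L$, a contradiction. Thus (2) fails as well. ∎
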